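\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\cross}[1]{(\mathrm{#1}_e)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Joint Sequential Detection and Isolation:\\
A Fixed-Time Proof of Asymptotic Optimality}
\author{Claude}
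\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaudhuri and Fellouris showed that a family of generalized likelihood ratio
tests attains, to first order, the smallest expected sample size for detecting
and isolating signals in dependent data streams. A short, self-contained proof
of their theorem is given. It covers the same tests, under the same
assumptions, in all four testing formulations, with error levels that vanish
at arbitrary relative rates. Likelihood ratios are evaluated only at
deterministic times. The lower bound comes from one change of measure on one
event, and the upper bound from a count of the times at which a log-likelihood
ratio is atypically small. No stopped likelihood ratio, running maximum or
renewal-type lemma is needed.
\end{abstract}

\noindent\textit{MSC2020 subject classifications.} Primary 62L10; secondary 62J15.

\noindent\textit{Keywords and phrases.} Sequential multiple testing, detection
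and isolation, asymptotic optimality, change of measure, complete convergence.

\section{Introduction}

Since the work of Wald \cite{Wald}, a central question of sequential analysis
has been how few observations a test needs, on average, to meet given error
constraints; see \cite{TNB} for an account. When several data streams are
monitored together, as in a network of sensors, the question takes two forms.
In the \emph{detection} problem one asks whether any signal is present
\cite{FT}, and in the \emph{isolation} problem one asks where the signals are
\cite{DeBaron,SF17,SF19}. Recent work treats several hypotheses per stream
\cite{XingSinica,Xing26} and second-order asymptotics \cite{LiuSong}, in each
case for independent streams.

Chaudhuri and Fellouris \cite{CF} joined the two problems in a formulation with
four error constraints, allowing dependence both in time and across streams.
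Their main result, stated in four parts as Theorems 4.3--4.6, identifies the
optimal expected sample size to first order and shows that explicit tests
attain it. (All numbering refers to the arXiv version of \cite{CF}.)

Their proof follows the established route for non-iid data
\cite{Lai,Tar98,FT,Tar24}. For the lower bound, the measure is changed at the
stopping time of an arbitrary test. The stopped log-likelihood ratio is then
bounded by its running maximum, on which an assumption is placed. In \cite{CF}
this argument is carried out six times. For the upper bound, the tests are
compared with auxiliary stopping times, whose expectations are estimated by a
renewal-type lemma \cite[Lemma F.2]{SF19}. The more direct Kullback--Leibler
lower bounds of \cite{SF17,Xing26} concern iid observations and do not apply
in this setting.

The goal of this paper is a simpler proof of the whole result. The first
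simplification removes the stopped likelihood ratio, and the running maximum
with it. The event that a test has stopped and answered correctly by time $n$
is determined by the first $n$ observations, so the measure can be changed at
time $n$ itself. The second replaces the auxiliary stopping times and the
renewal-type lemma by a pathwise count: beyond an explicit deterministic time,
the tests can continue only at atypical times, and the expected number of these
is finite by assumption. The third removes the repetition. All threshold
crossings of the tests have one form, and the correct answer under one
distribution is an error under each of its competitors, so each argument is
given once for all formulations.

The formulation, the tests and the theorem are due to \cite{CF}, and the tools
are classical. The fixed-time inequality \eqref{eq:basic} below is the usual
converse step for Stein's lemma, in the form used in information-spectrum
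theory \cite[Chapter 4]{Han}. Agrawal, Ram and Ramdas \cite{ARR}, following
Lai and Robbins \cite{LR}, change measure on the event of stopping by a fixed
time for power-one tests with iid data. The use of a single decision event
against all competitors, and the choice of constants in Lemma \ref{lem:lower},
follow Tartakovsky's multihypothesis bound \cite{Tar98,Tar24}. That is the
closest earlier argument, and it does use the stopped likelihood ratio and the
running maximum. Our upper bound is a pathwise form of the familiar tail-sum
estimate under complete convergence (compare \cite{FT,SF19}), with a counting
variable as in \cite{SS}. The error control is that of \cite{CF}, by Ville's
inequality \cite{Ville}, whose short proof is included. No result from these
works is assumed.

Sections \ref{sec:form} and \ref{sec:tests} describe the problem and the tests,
Section \ref{sec:opt} states the main theorem, and Section \ref{sec:conc}
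concludes. The complete proofs are in Appendices
\ref{app:error}--\ref{app:opt}.

As for notation, $\bN=\{1,2,\dots\}$, $[K]=\{1,\dots,K\}$, and $\vee$, $\wedge$
stand for maximum and minimum. For positive quantities, $x\sim y$ means
$x/y\to1$, while $x\lesssim y$ and $y\gtrsim x$ mean $\limsup x/y\le1$. An empty
maximum is $0$, an empty minimum is $\infty$, and $x/\infty=0$, $x/0=\infty$ for
$0<x<\infty$.

\section{Problem formulation}\label{sec:form}

\subsection{Data and hypotheses}

There are $K$ data streams $\{X^k_n:n\in\bN\}$, $k\in[K]$, whose joint law lies
in a finite family $\cP$. For $s\subseteq[K]$, let
$\cF^s_n:=\sigma(X^k_m:k\in s,\ m\le n)$, let $\sfP^s$ be the law under $\sfP$
of the streams in $s$, and put $\cQ^s:=\{\sfP^s:\sfP\in\cQ\}$ for
$\cQ\subseteq\cP$. The symbol $s$ is dropped when $s=[K]$.

A family $\cK$ of subsets of $[K]$ is given, whose members are called
\emph{units}. Each unit $e$ carries a null hypothesis $\cH^e$ and an alternative
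$\cG^e$, which are disjoint subsets of $\cP^e$. The set of \emph{signals} under
$\sfP$ is $\cA(\sfP):=\{e\in\cK:\sfP^e\in\cG^e\}$.

\subsection{Prior information}

Prior information is expressed by a family $\Psi$ of subsets of $\cK$. The
possible distributions are
\[
\cP_\Psi:=\{\sfP\in\cP:\ \cA(\sfP)\in\Psi,\ \
\sfP^e\in\cH^e\cup\cG^e\text{ for all }e\in\cK\}.
\]
Each unit $e$ splits $\cP_\Psi$ into three parts:
\begin{gather*}
\cH_0:=\{\sfP\in\cP_\Psi:\cA(\sfP)=\emptyset\},\qquad
\cG_{\Psi,e}:=\{\sfP\in\cP_\Psi:e\in\cA(\sfP)\},\\
\cH_{\Psi,e}:=\cP_\Psi\setminus(\cH_0\cup\cG_{\Psi,e}).
\end{gather*}
As is implicit in \cite{CF}, the problem is taken to be nontrivial: at least two
signal sets occur in $\cP_\Psi$, and $\cH_0\ne\emptyset$ when
$\emptyset\in\Psi$.

\subsection{Tests and errors}

A \emph{test} $(T,D)$ consists of an $\{\cF_n\}$-stopping time $T$ and a
decision $D\in\Psi$, with $\{T=n,D=S\}\in\cF_n$ for all $n\in\bN$ and
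$S\in\Psi$. Four errors are distinguished, each with its own level in $(0,1)$:
\[
\begin{array}{lllc}
\text{error}&\text{true distribution}&\text{event}&\text{level}\\ \hline
\text{false alarm}&\sfP\in\cH_0&D\ne\emptyset&\alpha\\
\text{missed detection}&\sfP\in\cP_\Psi\setminus\cH_0&D=\emptyset&\beta\\
\text{false positive}&\sfP\in\cP_\Psi\setminus\cH_0&
  D\setminus\cA(\sfP)\ne\emptyset&\gamma\\
\text{false negative}&\sfP\in\cP_\Psi\setminus\cH_0&
  D\ne\emptyset,\ \cA(\sfP)\setminus D\ne\emptyset&\delta
\end{array}
\]
Events that involve $D$ are understood to include $T<\infty$. The tests below
stop almost surely (Theorem \ref{th:upper}), so the main theorem is unaffected
if this is required of all tests.

\subsection{Testing formulations}

Throughout, $\cC$ denotes the class of tests that meet, under every
$\sfP\in\cP_\Psi$, the constraints of one of the following formulations.
\begin{itemize}
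\item \emph{Pure isolation} ($\emptyset\notin\Psi$): the probabilities of the
last two errors are at most $\gamma$ and $\delta$.
\item \emph{Pure detection} ($\emptyset\in\Psi$): the probabilities of the first
two errors are at most $\alpha$ and $\beta$.
\item \emph{Joint detection and isolation} ($\emptyset\in\Psi$): all four
constraints are imposed.
\item \emph{Familywise error control} ($\emptyset\in\Psi$):
$\sfP(D\setminus\cA(\sfP)\ne\emptyset)\le\gamma$ and
$\sfP(\cA(\sfP)\setminus D\ne\emptyset)\le\delta$.
\end{itemize}
In the last formulation we set $\alpha:=\gamma$ and $\beta:=\delta$. Its tests
then meet all four constraints of the table.

\section{A family of tests}\label{sec:tests}

\subsection{Detection and isolation statistics}

As in \cite{CF}, the members of $\cP_\Psi$ are mutually absolutely continuous on
each $\cF_n$. Let $f^s_n(\sfP)\in(0,\infty)$ be the density of $\sfP^s$ on
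$\cF^s_n$ with respect to any one fixed member, and set
$Z^s_n(\sfP,\sfQ):=\log\bigl(f^s_n(\sfP)/f^s_n(\sfQ)\bigr)$. Since
$d\sfP=\exp(Z^s_n(\sfP,\sfQ))\,d\sfQ$ on $\cF^s_n$,
\begin{equation}\label{eq:basic}
\sfP\bigl(F\cap\{Z^s_n(\sfP,\sfQ)\le x\}\bigr)\le\exp(x)\,\sfQ(F)
\qquad\text{for all }F\in\cF^s_n,\ x\in\mathbb{R}.
\end{equation}

For families $\cQ,\cR\subseteq\cP_\Psi$, not both empty, define
\[
\Lambda^s_n(\cQ,\cR):=
\frac{\max_{\sfQ\in\cQ}f^s_n(\sfQ)}{\max_{\sfR\in\cR}f^s_n(\sfR)}.
\]
Each unit $e$ is given two \emph{subsystems} $s_e,s'_e\subseteq[K]$ that contain
$e$, and thresholds $A_e,B_e,C_e,D_e>1$. The tests monitor four
\emph{crossings} per unit, all of the form $\Lambda^s_n(\cQ,\cR)\ge c$:
\begin{align*}
\cross{A}&\quad\Lambda^{s'_e}_n(\cH_{\Psi,e},\cG_{\Psi,e})\ge A_e,&
\cross{B}&\quad\Lambda^{s'_e}_n(\cG_{\Psi,e},\cH_{\Psi,e})\ge B_e,\\
\cross{C}&\quad\Lambda^{s_e}_n(\cH_0,\cG_{\Psi,e})\ge C_e,&
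\cross{D}&\quad\Lambda^{s_e}_n(\cG_{\Psi,e},\cH_0)\ge D_e.
\end{align*}
The ratios in $\cross{B}$ and $\cross{D}$ are the isolation and detection
statistics $\Lambda_{e,\mathrm{iso}}(n)$ and $\Lambda_{e,\mathrm{det}}(n)$ of
\cite{CF}. Those in $\cross{A}$ and $\cross{C}$ are their reciprocals.

\subsection{The tests}

Consider three conditions at time $n$:
\begin{itemize}
\item[] (null)\quad $\cross{C}$ holds for every $e\in\cK$;
\item[] (det)\quad $\cross{D}$ holds for some $e\in\cK$;
\item[] (iso)\quad for some nonempty $S\in\Psi$, $\cross{B}$ holds for all
$e\in S$ and $\cross{A}$ for all $e\notin S$.
\end{itemize}
Because the thresholds exceed $1$, (null) and (det) exclude each other, and the
set in (iso) can only be $S=\{e:\Lambda_{e,\mathrm{iso}}(n)>1\}$. In these
terms, the test $(T^*,D^*)$ of \cite{CF} for each formulation is as follows.
\begin{itemize}
\item \emph{Pure isolation}: stop as soon as (iso) holds, and decide $S$.
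\item \emph{Pure detection}: stop as soon as (null) or (det) holds. Decide
$\emptyset$ in the first case and any nonempty member of $\Psi$ in the second.
\item \emph{Joint detection and isolation}: stop as soon as (null) holds or
(det) and (iso) hold together. Decide $\emptyset$ in the first case and $S$ in
the second.
\item \emph{Familywise error control}: use the joint test with $C_e=A_e$ and
$D_e=B_e$.
\end{itemize}

\subsection{Error control and selection of thresholds}

Let $a_e:=|\cH_{\Psi,e}^{s'_e}|$, $b_e:=|\cG_{\Psi,e}^{s'_e}|$,
$c_e:=|\cH_0^{s_e}|$ and $d_e:=|\cG_{\Psi,e}^{s_e}|$.

\begin{theorem}\label{th:error}
In the first three formulations, $(T^*,D^*)\in\cC$ if the thresholds that the
test uses satisfy, for all $e\in\cK$,
\[
A_e\ge a_e|\cK|/\delta,\qquad B_e\ge b_e|\cK|/\gamma,\qquad
C_e\ge c_e/\beta,\qquad D_e\ge d_e|\cK|/\alpha.
\]
For familywise error control, it is enough that
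$A_e\ge(a_e\vee c_e)(|\cK|+1)/\delta$ and $B_e\ge(b_e\vee d_e)|\cK|/\gamma$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:error}.
\end{proof}

We call a choice of thresholds, as functions of the levels, \emph{calibrated}
if $(T^*,D^*)\in\cC$ and
\[
\log A_e\sim|\log\delta|,\qquad\log B_e\sim|\log\gamma|,\qquad
\log C_e\sim|\log\beta|,\qquad\log D_e\sim|\log\alpha|
\]
for every $e$ and every level that is sent to $0$. This is the standing
requirement of \cite{CF}, and Theorem \ref{th:error} shows that it can be met.

\section{Asymptotic optimality}\label{sec:opt}

\subsection{Distributional assumptions}

Say that $s\subseteq[K]$ \emph{separates} $\sfP,\sfQ\in\cP_\Psi$ if $s$ contains
a unit that is a signal under exactly one of them. Whenever this is so, we
assume that there is a number $\cI(\sfP,\sfQ;s)\in(0,\infty)$ such that
\begin{align}
\lim_{n\to\infty}\sfP\bigl(Z^s_n(\sfP,\sfQ)>n\rho\bigr)&=0
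&&\text{for all }\rho>\cI(\sfP,\sfQ;s),\label{eq:right}\\
\sum_{n=1}^\infty\sfP\bigl(Z^s_n(\sfP,\sfQ)<n\rho\bigr)&<\infty
&&\text{for all }\rho<\cI(\sfP,\sfQ;s).\label{eq:left}
\end{align}

\begin{remark}\label{rem:max}
In \cite{CF}, \eqref{eq:left} is assumed as it stands. In place of
\eqref{eq:right} it is assumed that $\sfP(F_n)\to0$, where
$F_n:=\{\max_{m\le n}Z^s_m(\sfP,\sfQ)\ge n\rho\}$. This plainly implies
\eqref{eq:right}. The converse, which we do not need, also holds. Indeed,
Lemma \ref{lem:ville} gives $\sfQ(F_n)\le\exp(-n\rho)$, so for
$\cI(\sfP,\sfQ;s)<\rho'<\rho$ inequality \eqref{eq:basic} yields
\[
\sfP(F_n)\le\sfP\bigl(Z^s_n(\sfP,\sfQ)>n\rho'\bigr)+\exp(n\rho'-n\rho)\to0.
\]
\end{remark}

\subsection{Notation}

Write $\cI(\sfP,\cR;s):=\min_{\sfR\in\cR}\cI(\sfP,\sfR;s)$. We define a quantity
$L(\sfP)$, which depends on the levels, and a quantity $U(\sfP)$, which depends
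on the thresholds and subsystems. For $\sfP\in\cH_0$,
\[
L(\sfP):=\max_{e\in\cK}\frac{|\log\beta|}{\cI(\sfP,\cG_{\Psi,e})},\qquad
U(\sfP):=\max_{e\in\cK}\frac{\log C_e}{\cI(\sfP,\cG_{\Psi,e};s_e)}.
\]
For $\sfP\in\cP_\Psi\setminus\cH_0$, each is the largest of three \emph{terms}:
\begin{align*}
L(\sfP)&:=\frac{|\log\alpha|}{\cI(\sfP,\cH_0)}
\ \vee\ \max_{e\in\cA(\sfP)}\frac{|\log\gamma|}{\cI(\sfP,\cH_{\Psi,e})}
\ \vee\ \max_{e\notin\cA(\sfP)}\frac{|\log\delta|}{\cI(\sfP,\cG_{\Psi,e})},\\
U(\sfP)&:=\min_{e\in\cA(\sfP)}\frac{\log D_e}{\cI(\sfP,\cH_0;s_e)}
\ \vee\ \max_{e\in\cA(\sfP)}\frac{\log B_e}{\cI(\sfP,\cH_{\Psi,e};s'_e)}
\ \vee\ \max_{e\notin\cA(\sfP)}\frac{\log A_e}{\cI(\sfP,\cG_{\Psi,e};s'_e)}.
\end{align*}
Only the first term is kept for pure detection, and only the last two for pure
isolation.

The phrase \emph{as the levels vanish} means that all levels of the formulation
tend to $0$, at arbitrary relative rates. There is one relaxation: in the joint
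formulation with $\sfP\in\cH_0$, only $\alpha$ and $\beta$ need tend to $0$.
Since the problem is nontrivial, some term has a finite denominator. Hence
$L(\sfP)$ and $U(\sfP)$ are positive, and with calibrated thresholds both tend
to infinity as the levels vanish.

\subsection{Upper bound on the expected sample size}

\begin{theorem}\label{th:upper}
Assume \eqref{eq:left}, and let $\sfP\in\cP_\Psi$ and $t\in(0,1)$. There is a
random variable $N\ge0$ with $\sfE_\sfP[N]<\infty$ such that, in every
formulation and for all subsystems and thresholds,
\[
T^*\le\left\lceil\frac{U(\sfP)}{1-t}\right\rceil+N.
\]
In particular, $T^*$ is finite $\sfP$-almost surely, and
$\sfE_\sfP[T^*]\lesssim U(\sfP)$ as $U(\sfP)\to\infty$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:upper}.
\end{proof}

\subsection{Asymptotic optimality}

The terms of $L(\sfP)$ that involve $\alpha,\beta,\gamma,\delta$ are matched, in
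this order, with the following conditions. Each says that the subsystems lose no
information for that term, and holds trivially when they all equal $[K]$:
\begin{align}
\max_{e\in\cA(\sfP)}\cI(\sfP,\cH_0;s_e)&=\cI(\sfP,\cH_0),\label{eq:ca}\\
\min_{e\in\cK}\cI(\sfP,\cG_{\Psi,e};s_e)
 &=\min_{e\in\cK}\cI(\sfP,\cG_{\Psi,e}),\label{eq:cb}\\
\min_{e\in\cA(\sfP)}\cI(\sfP,\cH_{\Psi,e};s'_e)
 &=\min_{e\in\cA(\sfP)}\cI(\sfP,\cH_{\Psi,e}),\label{eq:cc}\\
\min_{e\notin\cA(\sfP)}\cI(\sfP,\cG_{\Psi,e};s'_e)
 &=\min_{e\notin\cA(\sfP)}\cI(\sfP,\cG_{\Psi,e}).\label{eq:cd}
\end{align}

\begin{theorem}[Chaudhuri and Fellouris]\label{th:main}
Assume \eqref{eq:right} and \eqref{eq:left}. Fix any of the four formulations,
calibrated thresholds, and $\sfP\in\cP_\Psi$. As the levels vanish,
\begin{equation}\label{eq:sandwich}
L(\sfP)\ \lesssim\ \inf_{(T,D)\in\cC}\sfE_\sfP[T]\ \le\ \sfE_\sfP[T^*]
\ \lesssim\ U(\sfP).
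\end{equation}
Suppose further that, for each term of $L(\sfP)$, either the matching condition
among \eqref{eq:ca}--\eqref{eq:cd} holds or the numerator of the term is
$o(L(\sfP))$. Then
\[
\sfE_\sfP[T^*]\ \sim\ L(\sfP)\ \sim\ \inf_{(T,D)\in\cC}\sfE_\sfP[T].
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:opt}.
\end{proof}

The four optimality theorems of \cite{CF} are the following cases.
\begin{itemize}
\item Their Theorem 4.3 is pure isolation under \eqref{eq:cc} and \eqref{eq:cd}.
\item Their Theorem 4.4 is the case $\sfP\in\cH_0$ of the other three
formulations, under \eqref{eq:cb}.
\item Their Theorem 4.5 concerns $\sfP\notin\cH_0$ under \eqref{eq:ca}. It covers
pure detection; the joint problem when
$|\log\gamma|\vee|\log\delta|=o(|\log\alpha|)$; and, with \eqref{eq:cc} added,
familywise control when $|\log\delta|=o(|\log\gamma|)$. The remaining numerators
are $o(L(\sfP))$ because $L(\sfP)\ge|\log\alpha|/\cI(\sfP,\cH_0)$.
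\item Their Theorem 4.6 is the case $\sfP\notin\cH_0$ of the joint and familywise
formulations, at arbitrary rates, under \eqref{eq:ca}, \eqref{eq:cc} and
\eqref{eq:cd}.
\end{itemize}

\begin{remark}
Suppose that there are known to be exactly $m$ signals, $0<m<|\cK|$. Any signal
set other than $\cA(\sfP)$ then both omits a unit of $\cA(\sfP)$ and includes a
unit outside it, so
\[
L(\sfP)=\frac{|\log(\gamma\wedge\delta)|}
{\min\{\cI(\sfP,\sfQ):\sfQ\in\cP_\Psi,\ \cA(\sfQ)\ne\cA(\sfP)\}}.
\]
This is the last assertion of \cite[Theorem 4.3]{CF}. The denominator is written
there as $\cI(\sfP,\cP_\Psi\setminus\{\sfP\})$. If another distribution shares
the signal set of $\sfP$, that expression has to be read as above, since the
assumptions attach no information number to such a pair.
\end{remark}

\section{Conclusion}\label{sec:conc}

The first-order optimality theory of \cite{CF} rests on the two tails of the
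log-likelihood ratios at deterministic times. The right tail prevents any valid
test from stopping early, and the left tail prevents the tests of Section
\ref{sec:tests} from stopping late. By Remark \ref{rem:max}, the customary
condition on the running maximum already follows from a weak law of large
numbers. We have not revisited the applications in Sections 5 and 6 of
\cite{CF}, which concern the form of the tests and the verification of
\eqref{eq:ca}--\eqref{eq:cd} in particular models. Like the original proof, ours
uses the finiteness of $\cP$ and gives no second-order term.

\appendix

\section{Proofs regarding error control}\label{app:error}

\begin{lemma}\label{lem:ville}
If $\sfP\in\cR$ and $c>0$, then
$\sfP\bigl(\Lambda^s_n(\cQ,\cR)\ge c\text{ for some }n\bigr)\le|\cQ^s|/c$.
\end{lemma}

\begin{proof}
Since $\sfP\in\cR$, a crossing at time $n$ forces $Z^s_n(\sfP,\sfQ)\le-\log c$
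for some $\sfQ\in\cQ$. For fixed $\sfQ$, let $F_n\in\cF^s_n$ be the event that
$n$ is the first time at which this inequality holds. These events are disjoint,
so \eqref{eq:basic} gives $\sum_n\sfP(F_n)\le\sum_n\sfQ(F_n)/c\le1/c$. Now sum
over the $|\cQ^s|$ distinct laws $\sfQ^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:error}]
Under $\sfP$, each controlled error requires a crossing with $\sfP$ in the
denominator family, to which Lemma \ref{lem:ville} applies:
\[
\begin{array}{lll}
\text{error}&\text{required crossing}&\text{probability at most}\\ \hline
\text{false alarm}&\cross{D}\text{ for some }e&\sum_e d_e/D_e\\
\text{missed detection}&\cross{C}\text{ for any fixed }e\in\cA(\sfP)&c_e/C_e\\
\text{false positive}&\cross{B}\text{ for some }e\notin\cA(\sfP)&\sum_e b_e/B_e\\
\text{false negative}&\cross{A}\text{ for some }e\in\cA(\sfP)&\sum_e a_e/A_e
\end{array}
\]
This proves the first claim. For familywise control, the event
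$D^*\setminus\cA(\sfP)\ne\emptyset$ is a false alarm if $\sfP\in\cH_0$ and a
false positive otherwise, so its probability is at most $\gamma$. The event
$\cA(\sfP)\setminus D^*\ne\emptyset$ is a missed detection or a false negative.
It therefore requires one of at most $|\cK|+1$ crossings, each of probability at
most $\delta/(|\cK|+1)$.
\end{proof}

\section{Proofs regarding the upper bound}\label{app:upper}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Call $n\in\bN$ \emph{typical} if
\[
Z^s_n(\sfP,\sfR)\ge(1-t)\,n\,\cI(\sfP,\sfR;s)
\]
for all of the finitely many pairs $(\sfR,s)$ such that $s$ separates $\sfP$ and
$\sfR$. Let $N$ be the number of times that are not typical. Then
$\sfE_\sfP[N]=\sum_n\sfP(n\text{ is not typical})<\infty$ by \eqref{eq:left}.

Put $n_0:=\lceil U(\sfP)/(1-t)\rceil$ and let $n\ge n_0$ be typical. Each
fraction in $U(\sfP)$ has the form $\log c/\cI(\sfP,\cR;s)$ for a crossing
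$\Lambda^s_n(\cQ,\cR)\ge c$ in which $\sfP\in\cQ$ and $s$ separates $\sfP$ from
every member of $\cR$. If that fraction is at most $U(\sfP)$, the crossing holds
at time $n$, because
\[
\log\Lambda^s_n(\cQ,\cR)\ \ge\ \min_{\sfR\in\cR}Z^s_n(\sfP,\sfR)
\ \ge\ U(\sfP)\,\cI(\sfP,\cR;s)\ \ge\ \log c .
\]
For $\sfP\in\cH_0$ this gives (null). For $\sfP\notin\cH_0$, the first term of
$U(\sfP)$ gives (det), and the last two give (iso) with $S=\cA(\sfP)$. The terms
kept in each formulation are those its test needs, so $T^*\le n$.

When $N$ is finite, one of the times $n_0,\dots,n_0+N$ is typical. Hence
$T^*\le n_0+N$. For the last claim, take expectations, let $U(\sfP)\to\infty$,
and then let $t\to0$.
\end{proof}

\section{Proofs regarding asymptotic optimality}\label{app:opt}

\begin{lemma}\label{lem:lower}
Assume \eqref{eq:right} and let $\sfP\in\cP_\Psi$. In every formulation,
$\inf_{(T,D)\in\cC}\sfE_\sfP[T]\gtrsim L(\sfP)$ as the levels vanish.
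\end{lemma}

\begin{proof}
Let $(T,D)\in\cC$ and let $\Gamma$ be the event of a correct answer under
$\sfP$. That is, $\Gamma:=\{D=\cA(\sfP)\}$, except that
$\Gamma:=\{D\ne\emptyset\}$ for pure detection with $\sfP\notin\cH_0$. Any other
answer is a controlled error under $\sfP$. Thus
$\sfP(\{T<\infty\}\setminus\Gamma)\le\eta$, where $\eta$ is $\alpha$ if
$\sfP\in\cH_0$ and the sum of the levels otherwise.

By its definition, $L(\sfP)=|\log\varepsilon|/I$ with $I=\cI(\sfP,\sfQ)$, for
some distribution $\sfQ$ and some level $\varepsilon$ of the formulation that
fit one of these rows:
\[
\begin{array}{llcl}
\sfP&\sfQ&\varepsilon&\text{under $\sfQ$, the event $\Gamma$ entails}\\ \hline
\sfP\in\cH_0&\sfQ\in\cG_{\Psi,e}&\beta&\text{a missed detection}\\
\sfP\notin\cH_0&\sfQ\in\cH_0&\alpha&\text{a false alarm}\\
\sfP\notin\cH_0&\sfQ\in\cH_{\Psi,e},\ e\in\cA(\sfP)&\gamma&\text{a false positive}\\
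\sfP\notin\cH_0&\sfQ\in\cG_{\Psi,e},\ e\notin\cA(\sfP)&\delta&\text{a false negative}
\end{array}
\]
In every row, $\sfQ(\Gamma)\le\varepsilon$.

Fix $t\in(0,1)$ and set $n:=\lfloor(1-t)L(\sfP)\rfloor$. The event
$\Gamma\cap\{T\le n\}$ belongs to $\cF_n$. Applying \eqref{eq:basic} to it with
$x:=(1+t)nI\le(1-t^2)|\log\varepsilon|$, we obtain
\[
\sfP(T\le n)\ \le\ \eta+\sfP\bigl(Z_n(\sfP,\sfQ)>(1+t)nI\bigr)+\varepsilon^{t^2}.
\]
The right side does not depend on the test. It tends to $0$ by
\eqref{eq:right}, since $\eta,\varepsilon\to0$, $n\to\infty$, and $\sfQ$ ranges
over a finite set. Therefore, uniformly over $\cC$,
\[
\sfE_\sfP[T]\ \ge\ (n+1)\,\sfP(T>n)\ \ge\ (1-t)\,L(\sfP)\,(1-o(1)).
\]
Let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The three relations in \eqref{eq:sandwich} follow from Lemma \ref{lem:lower},
from $(T^*,D^*)\in\cC$, and from Theorem \ref{th:upper}. The thresholds are
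calibrated, so a term of $U(\sfP)$ equals $1+o(1)$ times the corresponding term
of $L(\sfP)$ when the matching condition holds. Otherwise it is at most a
constant multiple of the numerator of that term, and so is $o(L(\sfP))$. Hence
$U(\sfP)\lesssim L(\sfP)$, and all four quantities in \eqref{eq:sandwich} are
asymptotically equivalent.
\end{proof}

\end{document}
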